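\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem*{guc}{Geometric uniformness condition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Hh}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hull}{\mathcal C}
\newcommand{\ends}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Riemann surfaces arising from graphs of bounded valence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Riemann surfaces that carry a branched covering of the unit disk with at most two critical values and bounded local degrees. They are the hyperbolic surfaces whose injectivity radius is bounded below and whose convex core contains no large disks. In particular every finite Riemann surface carries such a covering, which proves a conjecture of Bishop and Rempe. The same method shows that every finite interpolation problem in the plane is solved by an entire function of order $1/2$ with two critical values, whose tree satisfies Cui's topological uniformness condition.
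\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Riemann surface and let $Y$ be the plane $\C$ or the unit disk $\D$. A point of $Y$ is an \emph{asymptotic value} of a holomorphic map $f:X\to Y$ if it is the limit of $f$ along a curve that leaves every compact subset of $X$. We call a non-constant $f$ a \emph{branched covering} if it has finitely many critical values and no asymptotic values in $Y$. It is a \emph{Shabat function} if, in addition, it has at most two critical values. We may then assume that these lie in $\{\pm\rho\}$, with $\rho=1$ when $Y=\C$. The set $T_f=f^{-1}([-\rho,\rho])$ is a graph with vertex set $f^{-1}(\{\pm\rho\})$, and the valence of a vertex is the local degree of $f$ there. Both $X$ and $f$ can be rebuilt from $\rho$ and the embedded graph.

This correspondence raises two inverse problems. The first asks which graphs occur on a given surface. For $X=Y=\C$ the graphs are trees, and all finite trees occur by Grothendieck's theory of dessins d'enfants. Cui \cite{Cui} proved that an infinite plane tree occurs if it satisfies the \emph{topological uniformness condition} (TUC): its valence is bounded, it has finitely many complementary components, and its vertices lie at bounded distance from its kernel. The kernel is the union of the bi-infinite paths, or a semi-infinite path if there is only one complementary component.

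The second problem asks which surfaces occur at all. Graphs are discrete objects while surfaces have moduli, so one expects restrictions. For compact surfaces and maps to the sphere with three critical values, the answer is Belyi's theorem \cite{Bel}: the surface must be defined over a number field. Bishop and Rempe \cite{BR} proved that there is no restriction for non-compact surfaces, and announced the same for Shabat functions with values in $\C$.

The case $Y=\D$ is more rigid because of the Schwarz lemma, and it was left open. A \emph{finite} Riemann surface is the interior of a compact bordered surface with non-empty border. Every such surface has a proper map onto $\D$ \cite{Ahl50}, but proper maps with two critical values account for only countably many one-parameter families of surfaces. Bishop's quasiconformal folding \cite[Section 16]{Bis15} yields Shabat functions on a dense set of finite surfaces and on some infinitely connected ones; see \cite[Section 1]{BR}. Bishop and Rempe conjectured there that every finite surface carries a Shabat function with values in $\D$.

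We prove this conjecture, and we solve the second problem for $Y=\D$ completely for graphs of bounded valence, with no assumption on the topology of $X$. Write a hyperbolic surface as $X=\D/G$. Let $\hull=\hull(G)\subset\D$ be the hyperbolic convex hull of the limit set of $G$, so that $\hull/G$ is the convex core of $X$.

\begin{guc}[GUC]
There is $M\ge1$ such that
\begin{itemize}
\item[$(G1)$] every non-contractible loop in $X$ has hyperbolic length at least $1/M$;
\item[$(G2)$] $\hull$ contains no hyperbolic disk of radius $M$.
\end{itemize}
\end{guc}

\begin{theorem}[Surfaces from graphs]\label{main}
For a Riemann surface $X$ the following are equivalent.
\begin{itemize}
\item[(a)] $X$ is hyperbolic and satisfies the GUC.
\item[(b)] There is a Shabat function $f:X\to\D$ whose graph has bounded valence.
\item[(c)] There is a branched covering $X\to\D$ with bounded local degrees.
\end{itemize}
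In {\rm(b)} the valence can be bounded in terms of $M$ alone.
\end{theorem}

A finite surface has a compact convex core and no cusps, so it satisfies the GUC. Recall that a holomorphic map to a compact surface is of \emph{finite type} if it is a covering over the complement of a finite set of singular values and has no removable singularities at punctures \cite{Eps}. Composing $f$ with a universal covering gives such a map.

\begin{corollary}[The Bishop--Rempe conjecture]\label{cor}
Every finite Riemann surface is a branched cover of $\D$ with at most two critical values. Every surface satisfying the GUC has a finite-type map, with at most two singular values, onto each compact Riemann surface of genus at least two.
\end{corollary}

The method also applies in the plane. The vertices of the tree of a Shabat polynomial are algebraic up to an affine map. No such restriction survives for the trees in Cui's theorem.

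\begin{theorem}[Interpolation by trees]\label{plane}
Let $E\subset\C$ be finite and let $h:E\to\C$ be any map. There is a Shabat entire function $f$ of order $1/2$ such that $f|_E=h$ and $T_f$ satisfies the TUC.
\end{theorem}

No transcendental Shabat entire function has smaller order. Now let $E$ have at least two points and $h(E)\subset E$. Choose a polynomial $Q$ whose set of critical values is $E$ \cite{Tho}, normalized so that $Q(\pm1)\in E$, and apply the theorem to a lift of $h$ under $Q$. Then $Q\circ f$ is an entire function of order $1/2$ with postsingular set exactly $E$, on which it acts as $h$. The earlier realization theorems \cite{DKM,BL,BLU} move the set $E$ slightly, and Bishop and Lazebnik \cite{BL} asked whether this can be avoided.

\medskip
\noindent\emph{Idea of proof.} As in Belyi's argument, we reduce the number of critical values by post-composition. By a theorem of Bishop it then suffices to put all critical values into a given fine finite net. We start from a model function whose critical points approach the border in geometric progressions. Moving one layer of critical values into the net changes the complex structure of $X$. We cancel the change exactly by moving the next $d$ layers a comparable distance, and repeat. Deferring corrections to later stages is also the strategy of \cite{BR}. Here the errors cannot be made smaller from stage to stage, so the key point is an estimate for quadratic differentials that is uniform in the layer and in the topology of $X$.

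\medskip
\noindent\emph{Structure of the article.} Section 2 contains the tools. Theorem \ref{main} is proved in Section 3 and Theorem \ref{plane} in Section 4. Section 5 gives examples.

\section{Preliminaries}

The hyperbolic metric has curvature $-1$, and $\dist$ is its distance. We write $B(z,R)$ for hyperbolic disks, $D(z,r)$ for Euclidean disks and $\Hh$ for the upper half-plane. A set is \emph{$\eps$-dense in} $K\subset\C$ if it comes within Euclidean distance $\eps$ of every point of $K$. We use the standard distortion theory of quasiconformal maps \cite{LV}. In particular, $2$-quasiconformal maps of $\C$ are uniformly quasisymmetric, and those of $\D$ are uniform quasi-isometries.

Let $f$ be a branched covering and $\Delta$ a disk containing at most one critical value. Since there are no asymptotic values, each component of $f^{-1}(\Delta)$ is a topological disk on which $f$ is conformally equivalent to some $z\mapsto z^m$. So our definition agrees with that of \cite{BR}.

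\subsection{Functions with dense vertices}

Bishop \cite{Bis14} proved that every continuum in $\C$ is a Hausdorff limit of trees $T_p$ of Shabat polynomials $p$.

\begin{lemma}\label{dense}
Let $\eps>0$.
\begin{itemize}
\item[(a)] For $R\ge1$ and a finite set $W\subset\C$, there is a Shabat polynomial $p$ with $p(\pm1)\in\{\pm1\}$ such that $p^{-1}(w)$ is $\eps$-dense in $D(0,R)$ for each $w\in W\cup\{\pm1\}$.
\item[(b)] For $0<r<1$, there is a finite Blaschke product $P$ with two critical values $\pm\rho$ such that $P^{-1}(\{\pm\rho\})$ is $\eps$-dense in $D(0,r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Post-composing a Shabat polynomial with the Chebyshev polynomial of degree $N$ gives a Shabat polynomial whose tree is the same set. As $N\to\infty$, the preimage of any fixed value converges to this set. So for each closed disk $K$ there are Shabat polynomials $p_k$ such that $T_{p_k}$ and all the sets $p_k^{-1}(w)$, $w\in W\cup\{\pm1\}$, converge to $K$.

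For (a), take $K=\overline{D(0,R+1)}$ and pre-compose $p_k$ with an affine map close to the identity that sends $\pm1$ to vertices.

For (b), take $K=\overline{D(0,r)}$. The Green functions $g_k$ of the trees, with pole at $\infty$, converge to $\log|z/r|$ outside $K$. Hence the Jordan domains $\{g_k<\log(1/r)\}$ converge to $\D$, and their normalized Riemann maps $\varphi_k$ converge to the identity. Each domain is the preimage under $p_k$ of the interior of an ellipse with foci $\pm1$. Let $\psi_k$ be an odd conformal map of this interior onto $\D$. Then $P=\psi_k\circ p_k\circ\varphi_k$ works for large $k$.
\end{proof}

\subsection{Moving a critical value}

Let $X$ be a finite surface with non-abelian fundamental group. Let $Q(X)$ be the real vector space of holomorphic quadratic differentials on $X$ that extend to the border and are real along it, and put $\|q\|=\iint_X|q|$. We use the following facts about the reduced Teichm\"uller space of $X$ \cite{Ear}. It is a finite-dimensional real-analytic manifold. A Beltrami coefficient $\mu$ determines a surface $X_\mu$ and a point $[\mu]$ of this space. The point depends real-analytically on $\mu$, and continuously under almost everywhere convergence with $\|\mu\|_\infty\le1/3$. The cotangent space at $[\mu]$ is $Q(X_\mu)$, paired with infinitesimal Beltrami coefficients $\nu$ on $X_\mu$ by $\operatorname{Re}\iint q\nu$.

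Let $F$ be smooth and quasiregular near a closed disk. Suppose that it is holomorphic near a simple critical point $c$ in the disk, and a local diffeomorphism elsewhere. Let $\chi$ be smooth, supported in the disk and equal to $1$ near $c$. Replacing $F$ by $F+t\chi$ moves the critical value by $t$. Let $w$ be a quasiconformal map such that $f=F\circ w^{-1}$ is holomorphic on the image of the disk, and put $c'=w(c)$. In the coordinate $w$, the Beltrami coefficient of $F+t\chi$ is $t\nu_c+O(t^2)$, where $\nu_c=\bar\partial(\chi\circ w^{-1})/f'$. For holomorphic $q$, Stokes' theorem gives
\begin{equation}\label{var}
\iint q\,\nu_c=-\pi\,\frac{q(c')}{f''(c')}.
\end{equation}

\subsection{An expansion lemma}

The next lemma is modelled on the expansion of a number with a redundant set of digits. Finite products of copies of $\C$ carry the maximum norm.

\begin{lemma}\label{digits}
Let $I$ be a finite set, $d\in\mathbb N$ and $r,C>0$. Let $\mathcal A$ be the space of sequences $a=(a_n)_{n\ge1}$ with $a_n\in\C^I$ and $\|a_n\|\le r$, in the product topology. Let $\Phi$ be a continuous map from $[0,1]\times\mathcal A$ to a finite-dimensional manifold, smooth in $(s,a_1,\dots,a_n)$ for each $n$. Denote by $L_n$ its differential with respect to $(a_{n+1},\dots,a_{n+d})$. Suppose that at every point:
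\begin{itemize}
\item[(i)] each $L_n$, $n\ge0$, is surjective;
\item[(ii)] for $n\ge1$ and $u\in\C^I$ there is $v$ with $L_nv=\partial_{a_n}\Phi(u)$ and $\|v\|\le C\|u\|$;
\item[(iii)] there is $v$ with $L_0v=\partial_s\Phi$ and $\|v\|\le r/4$.
\end{itemize}
Let $\eps=r/(8Cd+4)$, and let the sets $\Gamma_{i,n}$ be $\eps$-dense in $D(0,r)$. Then there is $a\in\mathcal A$ with $a_n(i)\in\Gamma_{i,n}$ for all $i,n$ and $\Phi(1,a)=\Phi(0,0)$.
\end{lemma}

\begin{proof}
We start at $(0,0)$ and move inside a level set of $\Phi$. At stage $0$ we increase $s$ from $0$ to $1$. By (i) and (iii), the equation $L_0v=-\partial_s\Phi$ has a smooth solution with $\|v\|\le r/2$ near each point. A partition of unity gives a global one, and we let $(a_1,\dots,a_d)$ move with velocity $v$.

At stage $n\ge1$ we move $a_n$ along a segment of length at most $\eps$ to a point of $\prod_i\Gamma_{i,n}$. In the same way, (i) and (ii) let us keep $\Phi$ constant by moving $(a_{n+1},\dots,a_{n+d})$ at most $2C\eps$.

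Each coordinate moves in total at most $r/2+2Cd\eps+\eps=3r/4$, so every stage can be completed inside $\mathcal A$. The coordinate $a_n$ does not change after stage $n$. Hence the process converges in $\mathcal A$, and $\Phi$ keeps its value by continuity.
\end{proof}

\section{The GUC is equivalent to the existence of a Shabat function}

We identify functions on $X=\D/G$ with $G$-invariant functions on $\D$.

\subsection{Necessity}

\begin{lemma}\label{nec}
Let $f:X\to\D$ be a branched covering with critical values in a finite set $S$ and local degrees at most $m$.
\begin{itemize}
\item[(a)] There is $r_S<1$, depending only on $S$, such that $|f|<r_S$ on $\hull$.
\item[(b)] For $r<1$ there are $\delta,R>0$, depending only on $S,m,r$, with the following property. A connected subset of $\D$ that $f$ maps into a disk $D(w,\delta)$ with $|w|\le r$ has hyperbolic diameter at most $R$.
\end{itemize}
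\end{lemma}

\begin{proof}
(a) Suppose that $|f(x)|$ is close to $1$. We can identify the target with $\Hh$ so that $f(x)=iy$ with $y<1/8$ and the half-disk $U=\Hh\cap D(0,1)$ misses $S$. Let $\varphi:U\to\D$ be the inverse branch with $\varphi(iy)=x$. Its image is disjoint from its $G$-translates, and $\varphi$ tends to $\partial\D$ along $(-1,1)$. By reflection, $\varphi$ extends to a univalent map on $D(0,1)$. Identify the source with $\Hh$ so that this map is finite, $\varphi(0)=0$ and $\varphi'(0)=1$. By Koebe's theorems, $\varphi(U)$ contains $\Hh\cap D(0,1/4)$, and this half-disk contains $x$. It is disjoint from its translates, so $(-1/4,1/4)$ contains no limit points of $G$. Hence $x\notin\hull$.

(b) For small $\delta$, the disk $D(w,\delta)$ lies in the middle half of a disk that meets $S$ at most in its centre. Over the latter disk $f$ is a power map of degree at most $m$. So our set lies in the part $\{|z|\le2^{-1/m}\}$ of a conformal copy of the unit disk, and the Schwarz lemma applies.
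\end{proof}

\begin{proof}[Proof that {\rm(c)} implies {\rm(a)} in Theorem \ref{main}]
The surface is hyperbolic since $f$ is bounded. By the Schwarz lemma, a sufficiently short loop is mapped into a disk containing at most one critical value. It therefore lies in a simply connected subset of $X$. This proves $(G1)$.

Given $x\in\hull$, join $f(x)$ radially to the circle $|w|=r_S$ and lift this segment from $x$. By Lemma \ref{nec}(b) the lift has bounded diameter, and by Lemma \ref{nec}(a) it ends outside $\hull$. This proves $(G2)$.
\end{proof}

\subsection{A model function}

In Sections 3.2--3.4 the group $G$ is finitely generated and non-elementary, and satisfies the GUC with constant $M$. Thus $X$ is the interior of a compact bordered surface $\overline X$. Unless stated otherwise, \emph{all constants, including those implied by $\asymp$, $O(\cdot)$ and the word ``bounded'', depend only on $M$}.

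Each component of $\partial\hull$ is a geodesic that covers a closed geodesic of length at least $1/M$. It cuts off a half-plane that covers a funnel of $X$. Choose a $G$-invariant set $\mathcal S\subset\partial\hull$ that divides these geodesics into segments of length between $1/M$ and $2/M$. For $s\in\mathcal S$, let $R_s$ consist of the points of the adjacent half-plane whose orthogonal projection is at distance less than $1/(2M)$ from $s$. The regions $R_s$ are disjoint and congruent, so each disk of radius $1$ contains boundedly many points of $\mathcal S$. By $(G2)$, every point of $\hull$ is within $2M$ of $\mathcal S$. Joining the points of $\mathcal S$ at distance at most $5M$ therefore gives a connected $G$-invariant graph of bounded valence.

For each edge $e$ and each endpoint $s$ of $e$, choose a hyperbolic half-plane $H\subset R_s$ at bounded distance from $s$. As the valence is bounded, we can do this equivariantly and with the half-planes at mutual distance at least $1$. Call this family $\ends$. The group $G$ acts freely on it, and $I=\ends/G$ is finite.

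Let $\alpha_e$ be the complete geodesic orthogonal to the boundaries of the two half-planes of $e$. It consists of a ray in each of them and a middle segment of bounded length, and it meets no other member of $\ends$. For $H\in\ends$, let $\zeta_H:\D\to\Hh$ be the M\"obius map that takes $H$ to $\Hh\cap D(0,1)$ and the ray in $H$ to the segment $(0,i)$. Put $o_H=\zeta_H^{-1}(i)$. Then:
\begin{equation}\label{net}
\parbox{0.82\textwidth}{the set $\{o_H\}$ is at bounded Hausdorff distance from $\hull$, and has boundedly many points in each disk of radius $1$.}
\end{equation}

The model function will be a Blaschke product with zeros equally spaced along the geodesics $\alpha_e$. Near an end of such a geodesic it resembles
\[
b(\zeta)=\prod_{k\ge0}\frac{\zeta-ie^{-k}}{\zeta+ie^{-k}}\ \prod_{k\ge1}\frac{ie^{k}-\zeta}{ie^{k}+\zeta}.
\]
We have $b'/b=2i\sum_{k\in\Z}e^k/(\zeta^2+e^{2k})$. The sum can vanish only if $\zeta^2$ is real and negative, and on the imaginary axis it is strictly monotone between its poles. By symmetry, the critical points of $b$ in $\overline\Hh\setminus\{0\}$ are the points $ie^{k+1/2}$, and they are simple.

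\begin{prop}\label{model}
There is a $G$-invariant Blaschke product $F$, with zero set $Z$, that has the following properties.
\begin{itemize}
\item[$(F1)$] Every critical point of $F$ is at bounded distance from $Z$.
\item[$(F2)$] For each $R$, the maps $F\circ\phi$ with $\phi\in\operatorname{Aut}\D$ and $\dist(\phi(0),Z)\le R$ lie in a compact family of non-constant self-maps of $\D$ that depends only on $M$ and $R$.
\item[$(F3)$] The zeros in $H\in\ends$ are the points $\zeta_H=iy_{H,n}$, $n\ge0$, where $y_{H,n}=y_{H,0}e^{-n}$ and $y_{H,0}\asymp1$. Up to unimodular factors, $F\circ\zeta_H^{-1}(y_{H,n}\zeta)$ tends to $b(\zeta)$ as $n\to\infty$. The convergence is locally uniform near $\overline\Hh\setminus\{0\}$, at a rate depending only on $M$.
\end{itemize}
On $\overline X$, the function $F$ extends with modulus one to the border, except at the finitely many points $\zeta_H=0$.
\end{prop}

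\begin{proof}
Parametrize the geodesics $\alpha_e$ equivariantly by arclength. Choose $t=(t_e)$ in the torus with one factor $\R/\Z$ for each orbit of edges. Let $Z$ consist of the points $\alpha_e(t_e+n)$, $n\in\Z$, counted with multiplicity. Each disk of radius $1$ contains boundedly many of them.

\emph{Convergence.} We attach an arc $J_a\subset\partial\D$ to each $a\in Z$. If $a\in H$ and $\zeta_H(a)=iy$, take $J_a=\zeta_H^{-1}([y/e,y])$. If $a$ lies on the middle segment of $\alpha_e$, take the boundary arc of one of the two half-planes of $e$. These arcs have bounded overlap, and the harmonic measure of $J_a$ at $a$ is bounded below. By Harnack's inequality its harmonic measure at $z$ is at least a constant times $e^{-\dist(z,a)}$. Hence
\begin{equation}\label{carleson}
\sum_{a\in Z}e^{-\dist(z,a)}\le C\qquad(z\in\D).
\end{equation}
So there is a Blaschke product $F_t$ with zeros $Z$. Its modulus is $G$-invariant, so $F_t\circ\gamma=\lambda_t(\gamma)F_t$ for a character $\lambda_t$ of $G$, which depends continuously on $t$.

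\emph{Invariance.} We find $t$ with $\lambda_t=1$ by a degree argument, of the kind familiar from Jacobi inversion on Denjoy domains (cf.\ \cite{SY}). Fix a loop $\gamma$ in $X$. For $a\in X$, let $\theta(a)$ be the period along $\gamma$ of the conjugate of the Green function of $X$ with pole $a$. This function of $a$ is harmonic off $\gamma$, jumps by $\pm2\pi$ across $\gamma$, and vanishes on the border. Modulo $2\pi$, the argument of $\lambda_t(\gamma)$ is $-\sum_{a\in Z/G}\theta(a)$. As $t_e$ runs from $0$ to $1$, the zeros on $\alpha_e$ sweep out $\alpha_e$ once. So this argument changes by $\pm2\pi$ times the intersection number of $\alpha_e$ and $\gamma$.

The arcs $\alpha_e$ generate $H_1(\overline X,\partial\overline X)$. Indeed, every class is a sum of projections of paths joining points of $\mathcal S$. Each such path is homotopic to an edge path, and each edge $e$ is homologous to $\pm\alpha_e$ modulo the funnels. Choose arcs that form a basis over $\mathbb Q$ and vary only their parameters. Since the intersection pairing is non-degenerate, $t\mapsto\lambda_t$ becomes a map of non-zero degree from a torus to the character torus of $G$. It is therefore onto. Fix $t$ with $\lambda_t=1$ and put $F=F_t$.

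\emph{Proof of $(F1)$.} The critical points lie in the closed convex hull of $Z$ \cite{Wal}. Indeed, $(F'/F)(0)=-\sum\bar a(1-|a|^2)/|a|^2$ is non-zero if $Z$ lies in an open half of $\D$. By \eqref{net}, the set $Z$ is at bounded Hausdorff distance from the union of the convex set $\hull$ with the rays in the half-planes $H$. Since hyperbolic triangles are thin, every segment joining two points of $Z$ stays at bounded distance from $Z$. The same then holds for every triangle with vertices in $Z$, and so for the convex hull.

\emph{Proof of $(F2)$.} Each disk of radius $1$ contains a point at a definite distance from $Z$. There $|F|$ is bounded below by \eqref{carleson}. So every limit of the maps in $(F2)$ has a zero and is not identically zero.

\emph{Proof of $(F3)$.} In the coordinate $\zeta=\zeta_H$, write
\[
F=F^*\prod_{n\ge0}\frac{\zeta-iy_{H,n}}{\zeta+iy_{H,n}}.
\]
The Blaschke product $F^*$ has no zeros in $H$, so it extends by reflection to $D(0,1)$. By \eqref{carleson}, $\log|F^*|$ is bounded on $D(0,1/2)$. Hence $F^*(\zeta)=F^*(0)(1+O(\zeta))$ with $|F^*(0)|=1$, and $(F3)$ follows. The last assertion holds because the zeros accumulate on the border only at the points $\zeta_H=0$.
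\end{proof}

By $(F3)$ there is $n_0$ such that, for $n\ge n_0$, the function $F$ has exactly one critical point $c_{H,n}$ in the half-annulus $y_{H,n}\le|\zeta_H|\le e\,y_{H,n}$. It is simple, and $\zeta_H(c_{H,n})/y_{H,n}\to i\sqrt e$ uniformly. In hyperbolic norms, $|F''(c_{H,n})|\asymp1$. We call $\{c_{H,n}:H\in I\}$ the \emph{$n$-th layer}.

\subsection{Quadratic differentials near the border}

We now show that each layer is controlled by the next $d$ layers, in every nearby complex structure. Let $w:\D\to\D$ be a $2$-quasiconformal map that conjugates $G$ to a Fuchsian group $G'$. Put $X'=\D/G'$ and $c'_{H,n}=w(c_{H,n})$. For $q\in Q(X')$, let $\langle q\rangle$ be its pointwise norm in the hyperbolic metric.

\begin{prop}\label{sampling}
There are constants $d$, $n_1\ge n_0$, $B$ and $C$ such that, for all such $w$, all $q\in Q(X')$ and all $n\ge n_1$,
\begin{equation}\label{key}
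\|q\|\le Ce^{Bn}W_n\qquad\text{and}\qquad\sum_{H\in I}\langle q\rangle(c'_{H,n})\le CW_n,
\end{equation}
where $W_n=\sum_{H\in I}\sum_{k=1}^d\langle q\rangle(c'_{H,n+k})$.
\end{prop}

\begin{proof}
Choose a M\"obius map $z_H:\D\to\Hh$ such that $\omega_H=z_H\circ w\circ\zeta_H^{-1}$ fixes $0$ and $\infty$. Extend $\omega_H$ to $\C$ by reflection. Scale $z_H$ so that $D(0,2)$ is the largest disk about $0$ in $\omega_H(D(0,1))$. The maps $\omega_H$ then lie in a fixed compact family. Write $q=q_H(z)\,dz^2$ in the coordinate $z=z_H$. By reflection, $q_H$ is holomorphic in $\Hh\cup D(0,2)$.

\emph{Step 1: the norm is carried by the convex core.} A funnel of $X'$ can be written as $\{x+iy:0<y<\pi/2\}$ modulo a real translation, with the border at $y=0$. The integral of $|q|$ over the circle at height $y$ is a convex function of $y$. It is even by reflection, and hence non-decreasing for $y>0$. So $\|q\|$ is at most a constant times the integral of $|q|$ over the $1$-neighbourhood of the convex core.

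Since $w$ is a quasi-isometry, \eqref{net} also holds for $G'$ and the points $z_H^{-1}(i)$. Thus there is a constant $R$ such that
\begin{equation}\label{core}
\|q\|\le C\sum_{H\in I}\ \sup_{B(i,R)}|q_H|.
\end{equation}
Let $\Omega=B(i,R+1)\cup D(0,1)$ and $N_H=\sup_\Omega|q_H|$. By the mean value inequality and reflection, $N_H$ is at most a constant times the integral of $|q_H|$ over $B(i,R+2)\cup(\Hh\cap D(0,2))$. The corresponding subsets of $\D$, for $H\in\ends$, have bounded overlap. Hence
\begin{equation}\label{overlap}
\sum_{H\in I}N_H\le C\|q\|.
\end{equation}

\emph{Step 2: propagation of smallness.} For $0<t\le1/2$ put $m_H(t)=\sup_{|z|\le t}|q_H|$. In $\Omega\setminus\overline{D(0,t)}$, the harmonic measure of the circle $|z|=t$ is at least $\log(4/3)/\log(1/t)$ for $|z|\le3/4$. By Harnack's inequality it is at least $\vartheta=c/\log(1/t)$ on $B(i,R)$, for a small constant $c>0$. For any $\beta\in(0,1)$, the two-constants theorem gives
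\[
\sup_{B(i,R)}|q_H|\le m_H(t)^{\vartheta}N_H^{1-\vartheta}\le\beta N_H+\beta^{-1/\vartheta}m_H(t).
\]
Insert this in \eqref{core}. By \eqref{overlap}, a small constant $\beta$ lets us absorb the first term. So there is a constant $A$ such that
\begin{equation}\label{uc}
\|q\|\le t^{-A}\sum_{H\in I}m_H(t)\qquad(0<t\le1/2).
\end{equation}

\emph{Step 3: interpolation.} Put $B=2A+4$ and fix an integer $d>2B$. Let $z_{H,n}=z_H(c'_{H,n})$ and $t_{H,n}=|z_{H,n}|$. H\"older continuity of $\omega_H$ and its inverse gives
\[
C^{-1}e^{-2n}\le t_{H,n}\le Ce^{-n/2}.
\]
By quasisymmetry, the moduli, the imaginary parts and the mutual distances of $z_{H,n},\dots,z_{H,n+d}$ are all comparable to $t_{H,n}$. In particular $\langle q\rangle(c'_{H,n+k})\asymp t_{H,n}^2|q_H(z_{H,n+k})|$ for $0\le k\le d$. Interpolate $q_H$ at the $d$ nodes $z_{H,n+1},\dots,z_{H,n+d}$ by Lagrange's formula, and write the remainder as a Cauchy integral over $|z|=1$. For large $n$ this gives
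\begin{equation}\label{lag}
m_H(t_{H,n})\le Ct_{H,n}^{-2}\sum_{k=1}^d\langle q\rangle(c'_{H,n+k})+Ct_{H,n}^{\,d}N_H .
\end{equation}
Apply \eqref{uc} with $t=\min_Ht_{H,n}$. Together with \eqref{lag} and \eqref{overlap}, it yields
\[
\|q\|\le Ce^{2An}\bigl(e^{4n}W_n+e^{-dn/2}\|q\|\bigr).
\]
Since $d/2>2A$, the last term can be absorbed for $n\ge n_1$. This is the first inequality in \eqref{key}. Finally, multiply \eqref{lag} by $t_{H,n}^2$ and sum over $H$:
\[
\sum_{H\in I}\langle q\rangle(c'_{H,n})\le CW_n+Ce^{-dn/2}\|q\|\le C\bigl(1+e^{(B-d/2)n}\bigr)W_n.
\]
As $d/2>B$, this is the second inequality.
\end{proof}

\subsection{Rounding the critical values}

By $(F1)$ and the Schwarz lemma, there is a constant $r_1<1$ such that $|F|<r_1$ within distance $1$ of every critical point.

For $n>n_1$ choose, equivariantly, smooth functions $\chi_{H,n}$ with bounded hyperbolic gradient that equal $1$ on $B(c_{H,n},\delta)$ and are supported in $B(c_{H,n},2\delta)$. Here $\delta$ is a small constant. We may assume that $B(c_{H,n},3\delta)$ lies in $\{1.2\,y_{H,n}<|\zeta_H|<e\,y_{H,n}\}$. By $(F3)$, the hyperbolic norm of $F'$ is bounded below where $\chi_{H,n}$ is not locally constant. So there is a constant $r<(1-r_1)/2$ such that
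\[
F+\sum_{H,\ n>n_1}a_{H,n}\chi_{H,n},\qquad|a_{H,n}|\le r,
\]
is quasiregular, has no new branch points, and has a Beltrami coefficient $\mu_a$ with $\|\mu_a\|_\infty\le1/3$.

The critical points of $F$ on $X$ outside the layers $n>n_1$ are finite in number. They may be multiple or close together, and we treat them first.

\begin{lemma}\label{round}
For $\eta>0$ there is $\eps>0$, depending only on $M$ and $\eta$, with the following property. If $\Gamma$ is $\eps$-dense in $D(0,r_1)$, then there is a smooth quasiregular map $\widehat F:X\to\D$ such that:
\begin{itemize}
\item $\widehat F=F$ outside finitely many disks that miss the supports of the $\chi_{H,n}$;
\item its Beltrami coefficient $\nu$ satisfies $\|\nu\|_\infty\le\eta$;
\item its branch points outside the layers $n>n_1$ have bounded degree, and their values lie in $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z\in\D$ be a coordinate centred at a critical point. By $(F1)$, $(F2)$ and Hurwitz's theorem, $F'$ has at most $N$ zeros $c_j$ in $|z|\le3/4$, for a constant $N$. Moreover
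\begin{equation}\label{factor}
F'(z)=u(z)\prod_j(z-c_j),\qquad\text{where $|u|\asymp1$ and $u'=O(1)$ on $|z|\le1/2$.}
\end{equation}

Let $\kappa>0$ be small. We group the critical points in question into clusters. Begin with a disk of radius $\sigma_0=\kappa(3/\kappa^2)^{-2N}$ about each of them. Whenever two disks of radii $\sigma\ge\sigma'$ meet, merge their clusters and replace both by the disk of radius $3\sigma/\kappa^2$ concentric with the first. A cluster of $j$ points then has a disk of radius $\sigma\le\sigma_0(3/\kappa^2)^{j-1}$ and lies within $\kappa^2\sigma$ of its centre. The first cluster to exceed $N$ points would have at most $2N$ points and radius at most $\kappa$, which is impossible. So the process ends with disjoint disks of radii between $\sigma_0$ and $\kappa$. For small $\kappa$ they are embedded in $X$ and miss the supports of the $\chi_{H,n}$.

Consider one of these disks, of radius $\sigma$, with $z=0$ at its centre. Let its cluster have total multiplicity $m-1\le N$, and put $\tau=\kappa\sigma$. The zeros $c_j$ in the cluster have modulus at most $\kappa\tau$, and the others have modulus at least $\sigma/3$. By \eqref{factor} there is $A_0\in\C$ with $|A_0|\ge\sigma^N/C$ such that
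\[
|F'(z)-A_0z^{m-1}|\le C\kappa|A_0|\tau^{m-1}\qquad(|z|\le2\tau).
\]
Choose $v\in\Gamma$ with $|v-F(0)|\le\eps$. Let $\chi$ be a cut-off function that equals $1$ on $|z|\le\tau$, is supported in $|z|\le2\tau$ and has gradient $O(1/\tau)$. Put
\[
\widehat F=F+\chi\cdot\bigl(v+A_0z^m/m-F\bigr).
\]
For $|z|\le\tau$ this map is holomorphic, with the single critical value $v$. For $\tau\le|z|\le2\tau$, its differential differs from $A_0z^{m-1}dz$ by a relative error $O\bigl(\kappa+\eps/(|A_0|\tau^m)\bigr)$. The number $|A_0|\tau^m$ is bounded below in terms of $M$ and $\kappa$. Choosing first $\kappa$ and then $\eps$ small proves the lemma.
\end{proof}

\begin{prop}\label{finite}
There is a Shabat function $X\to\D$ with critical values in $\{\pm\rho\}$ and local degrees at most $m$, where $\rho$ and $m$ depend only on $M$.
\end{prop}

\begin{proof}
We will choose $\eta\le1/3$ and then $\eps$, both depending only on $M$. Let $P$ be given by Lemma \ref{dense}(b), so that $\Gamma=P^{-1}(\{\pm\rho\})$ is $\eps$-dense in $D(0,r_1+r)$. Let $\widehat F$ and $\nu$ be given by Lemma \ref{round}. The coefficients $\nu$ and $\mu_a$ have disjoint supports. Define
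\[
\Phi(s,a)=[s\nu+\mu_a]
\]
in the reduced Teichm\"uller space of $X$. We verify the hypotheses of Lemma \ref{digits}, with the layers numbered from $n_1+1$. Continuity and smoothness follow from Section 2.2.

Fix $(s,a)$, let $w:\D\to\D$ have Beltrami coefficient $s\nu+\mu_a$, and use the notation of Section 3.3. The map $w$ is $2$-quasiconformal, and conformal on $B(c_{H,n},\delta)$. By Koebe's theorem its derivative at $c_{H,n}$ has hyperbolic norm $\asymp1$. So the second derivative of $F\circ w^{-1}$ at $c'_{H,n}$ has hyperbolic norm $\asymp1$. By \eqref{var}, the variation of $\Phi$ caused by changing $a_{H,n}$ at rate $t\in\C$ pairs with $q\in Q(X')$ to give
\[
\operatorname{Re}\bigl(t\,\ell_{H,n}(q)\bigr),\qquad\text{where }|\ell_{H,n}(q)|\asymp\langle q\rangle(c'_{H,n}).
\]
If $q$ annihilates all variations of the layers $n+1,\dots,n+d$, then $W_n=0$, and $q=0$ by \eqref{key}. This is (i).

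By the Hahn--Banach theorem, a real linear functional on $Q(X')$ that is bounded by $L\,W_n$ has the form
\[
\sum_{H\in I}\sum_{k=1}^d\operatorname{Re}\bigl(v_{H,k}\,\ell_{H,n+k}\bigr)\qquad\text{with }|v_{H,k}|\le CL.
\]
A variation $u$ of the $n$-th layer gives a functional bounded by $C\|u\|W_n$, by the second inequality in \eqref{key}. This is (ii). The functional $\partial_s\Phi$ is bounded by $2\eta\|q\|\le C\eta e^{Bn_1}W_{n_1}$. This gives (iii) if $\eta$ is small.

Now take $\eps$ small enough for both Lemma \ref{round} and Lemma \ref{digits}; in the latter it does not depend on $I$. Applying Lemma \ref{digits} to the sets $\Gamma-F(c_{H,n})$, we obtain $a$ such that
\[
F(c_{H,n})+a_{H,n}\in\Gamma\quad\text{for all $H$ and $n>n_1$,}\qquad[\nu+\mu_a]=[0].
\]
The map $\widehat F_a=\widehat F+\sum a_{H,n}\chi_{H,n}$ has Beltrami coefficient $\nu+\mu_a$. It is therefore holomorphic on the surface $X_{\nu+\mu_a}$, which is conformally equivalent to $X$. Its critical values lie in $\Gamma$, and its local degrees are bounded.

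Suppose that $\widehat F_a$ had an asymptotic value in $\D$. By the last assertion of Proposition \ref{model}, the asymptotic curve would tend to one of the points $\zeta_H=0$. It would cross the half-annuli $y_{H,n}\le|\zeta_H|\le1.2\,y_{H,n}$ for all large $n$. There $\widehat F_a=F$, so $(F3)$ would make $b$ constant on a non-degenerate continuum. This is impossible.

Hence $P\circ\widehat F_a$ is the required function. Since $P$ depends only on $M$, so do $\rho$ and the bound on the local degrees.
\end{proof}

\subsection{Surfaces of arbitrary topology}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (b) implies (c), and we showed in Section 3.1 that (c) implies (a). Assume (a). If $G$ is elementary, then by $(G1)$ the surface is a disk or an annulus $\{1<|z|<R\}$. For the disk take the identity. The annulus is mapped by $z+R/z$ onto the interior of an ellipse, with degree two and two critical values.

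Otherwise, write $G$ as an increasing union of finitely generated non-elementary subgroups $G_k$. Since $\hull(G_k)\subset\hull(G)$, each surface $\D/G_k$ satisfies the GUC with the same $M$. Proposition \ref{finite} gives $G_k$-invariant functions $f_k:\D\to\D$, all with the same $\rho$ and $m$. By Lemma \ref{nec}(a), their values at a fixed point of $\hull(G_1)$ stay in a compact subset of $\D$. So a subsequence converges locally uniformly to a $G$-invariant holomorphic map $f:\D\to\D$.

The conclusion of Lemma \ref{nec}(b) holds uniformly in $k$, so it holds for $f$ and compact connected sets. Hence $f$ is not constant. Also, a curve in $\D$ along which $f$ converges in $\D$ has finite hyperbolic diameter. So $f$, as a function on $X$, has no asymptotic values in $\D$. By Hurwitz's theorem its critical values lie in $\{\pm\rho\}$ and its local degrees are at most $m$. This proves (b).
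\end{proof}

\section{Cui's trees revisited}

In the plane, the role of the border is played by $\infty$, and that of the moduli by the positions of the points of $E$.

\begin{proof}[Proof of Theorem \ref{plane}]
After an affine change of variable we may assume that $E\subset D(-2,1)$ and $d=|E|\ge1$. Constants now depend only on $E$.

\emph{The model.} Let $g(z)=\cos\pi\sqrt z$. Its critical points are the positive squares, and $g(4^n+2^n\zeta)\to\cos(\pi\zeta/2)$ locally uniformly as $n\to\infty$. Fix a smooth function $\chi$ that is supported in $D(0,1/2)$ and equals $1$ on $D(0,1/4)$. Put
\[
F_a(z)=g(z)+\sum_{n>n_1}a_n\,\chi\bigl(2^{-n}(z-4^n)\bigr),\qquad|a_n|\le r.
\]
For large $n_1$ and small $r$, this map is $2$-quasiregular and its critical values are $\pm1$ and the numbers $1+a_n$. On the supports of the added terms, both $g$ and $F_a$ take values in $D(1,1/2)$. Let $w_a$ be the quasiconformal map fixing $0$ and $1$ such that $f_a=F_a\circ w_a^{-1}$ is entire, and put $z_n=w_a(4^n)$.

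We claim that
\begin{equation}\label{second}
|z_n^2f_a''(z_n)|\asymp4^n.
\end{equation}
Let $\sigma_n=|w_a(4^n+2^n)-z_n|$. The map $w_a$ is conformal on the annulus $2^n<|z-4^n|<4^n/2$. By quasisymmetry, the image has modulus $(2\pi)^{-1}\log(|z_n|/\sigma_n)+O(1)$. Hence $\sigma_n\asymp2^{-n}|z_n|$. Koebe's theorem gives $|w_a'(4^n)|\asymp2^{-n}\sigma_n\asymp4^{-n}|z_n|$. Since $|g''(4^n)|\asymp4^{-n}$, the claim follows.

\emph{The expansion.} For $e\in E$ let $y_e$ be a point with $|y_e-e|\le\eta$, where $\eta$ is small. Define
\[
\Phi(s,a)=(x_e)_{e\in E}\in\C^E,\qquad x_e=w_a\bigl(e+s(y_e-e)\bigr).
\]
The points $x_e$ are bounded, and bounded away from each other and from $0$ and $1$. We take $n_1$ so large that $|z_n|\ge2\max(1,|x_e|)$ for $n>n_1$. The Ahlfors--Bers variational formula \cite[Chapter V]{Ahl66} and \eqref{var} give
\[
\frac{\partial x_e}{\partial a_n}=\frac{x_e(x_e-1)}{f_a''(z_n)\,z_n(z_n-1)}\cdot\frac1{z_n-x_e}.
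\]
Up to non-zero factors in its rows and columns, the differential with respect to $d$ consecutive variables is a Cauchy matrix. So (i) of Lemma \ref{digits} holds.

A variation $(u_n,\dots,u_{n+d})$ leaves $\Phi$ unchanged to first order if and only if the numbers $\beta_k=u_k/(f_a''(z_k)z_k(z_k-1))$ satisfy
\[
\sum_{k=n}^{n+d}\frac{\beta_k}{z-z_k}=\lambda\,\frac{\prod_{e\in E}(z-x_e)}{\prod_{k=n}^{n+d}(z-z_k)}
\]
for some $\lambda\in\C$. By quasisymmetry, all the distances $|z_k-x_e|$ and $|z_k-z_l|$, $k\ne l$, that occur here are comparable to $|z_n|$. Taking residues gives $|\beta_k|\asymp|\lambda|$. By \eqref{second} the numbers $|u_k|$ are comparable to each other, which is (ii).

For the first $d$ variables, the Cauchy determinant formula and \eqref{second} show that the differential has a bounded inverse. The map $w_a$ is conformal near $E$, so $\partial_s\Phi=O(\eta)$. Thus (iii) holds for small $\eta$.

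Apply Lemma \ref{dense}(a) with $W=h(E)$, a large $R$ and a small $\eps$. We obtain a Shabat polynomial $p$ such that $\Gamma=p^{-1}(\{\pm1\})$ contains $\pm1$ and is as dense in $D(1,r)$ as Lemma \ref{digits} requires. Since $g$ is open, we can also choose the points $y_e$ with $p(g(y_e))=h(e)$. Lemma \ref{digits} gives $a$ with $1+a_n\in\Gamma$ for all $n$ and $w_a(y_e)=e$ for all $e\in E$. Then $f=p\circ f_a$ has critical values $\pm1$ and satisfies $f|_E=h$.

Every curve tending to $\infty$ crosses the annuli $(2^n+1)^2\le|z|\le(2^n+2)^2$, where $F_a=g$. The cosine cannot converge to a finite limit along these crossings, so $f$ has no finite asymptotic values. The support of the dilatation of $w_a$ has finite area for $|z|^{-2}dx\,dy$. By the Teichm\"uller--Wittich--Belinskii theorem \cite[Chapter V]{LV}, $w_a(z)/z$ has a finite non-zero limit at $\infty$. So $f$ has order $1/2$.

\emph{The tree.} The valence of $T_f$ is at most $2\deg p$. The set $\Sigma$ of critical values of $F_a$ consists of vertices of $T_p$. Replace each point of $\Sigma$ in $T_p$ by a small circle. This gives a finite graph that is a deformation retract of $\C\setminus\Sigma$. Its preimage under $F_a$ is quasi-isometric to the Schreier graph of the monodromy action of $\pi_1(\C\setminus\Sigma,0)$ on $F_a^{-1}(0)$, for any finite set of generators. It is also quasi-isometric to $T_f$, because the circles lift with degree at most two.

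Choose generators each of which lies in $K_+=[0,1/2]\cup\overline{D(1,1/2)}$ or in $K_-=-K_+$. The maps $F_a$ and $g$ have the same zeros and the same preimages of $K_\pm$. Each component of these preimages contains one zero or two consecutive zeros. So the Schreier graph, which is connected, is a half-line with loops and multiple edges. Thus $T_f$ is a tree quasi-isometric to a half-line. It has one end, hence one complementary component, and it lies within bounded distance of a semi-infinite path. This is the TUC.
\end{proof}

\section{Examples}

\subsection{Infinite topology}

The GUC passes to covering surfaces, since a subgroup has a smaller convex hull. It is also quasiconformally invariant. Indeed, quasiconformal maps distort the lengths of closed geodesics by a bounded factor, and they preserve convex hulls up to bounded distance.

For instance, remove from the strip $|\operatorname{Im}z|<1$ closed disks centred at the even integers, with arbitrary radii in $[1/10,1/2]$. The resulting domain is quasiconformally equivalent to a cover of a pair of pants. So it carries a Shabat function with values in $\D$, whatever the radii are.

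\subsection{Short loops}

The punctured disk satisfies $(G2)$ but not $(G1)$. Our proof that $(G1)$ is necessary did not use the bound on the degrees, so this surface has no branched covering onto $\D$ at all.

The same argument shows that two singular values are needed in Corollary \ref{cor}. Let $Y$ be compact and hyperbolic, and let $X\to\nobreak Y$ be of finite type with at most one singular value. A loop in $X$ that is shorter than every closed geodesic of $Y$ is mapped into an embedded disk, and hence is contractible. So no such map exists when $X$ has a sufficiently short closed geodesic.

\subsection{Thick convex cores}

Let $X$ be the complement in the sphere of the self-similar Cantor set generated by two similarities of $[0,1]$ with ratio $\lambda<1/2$. This set is uniformly perfect, so $(G1)$ holds. It has length zero, so bounded holomorphic functions on $X$ are constant. Thus $(G2)$ cannot be dropped.

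Bishop and Rempe \cite{BR} ask whether uniform perfectness is enough for the existence of finite-type maps to compact hyperbolic surfaces. For a prescribed target $Y$ it is not. If $\lambda$ is small, the closed geodesics of $X$ that surround the construction intervals are shorter than every closed geodesic of $Y$. They normally generate $\pi_1(X)$. So each holomorphic map $X\to Y$ lifts to $\D$ and is constant.

We do not know whether uniform perfectness suffices when $Y$ may depend on $X$. We also leave open which surfaces arise from graphs of unbounded valence.

\end{document}
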